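\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dia}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\gon}{Gon}
\DeclareMathOperator{\Fr}{Fr}

\title{Gonality and low degree points of $X_1(N)$\\ without Riemann--Roch searches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Derickx and van Hoeij computed the $\Q$-gonality of $X_1(N)$ for $N\le40$ and
classified, for $5\le d\le8$, the $N$ for which $X_1(N)$ has infinitely many
places of degree $d$. Their lower bounds come from computer searches through
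Riemann--Roch spaces. We prove the classification in full without such searches.
The only machine-computed input is the published list of levels where
$J_1(N)(\Q)$ has rank $0$. We also obtain by hand ten of the eighteen gonalities
with $23\le N\le40$. For the other eight our bounds are not sharp.
\end{abstract}

\section{Introduction}

\begin{notation}
For a curve $C/K$, let $\gon_K(C)$ be the least degree of a non-constant function
in $K(C)$. We write $X=X_1(N)$ for the compactified moduli curve of pairs $(E,P)$
with $P$ of order $N$, and $J=J_1(N)$ for its Jacobian. The group
$G=(\Z/N\Z)^*/\pm1$ acts by $\dia a(E,P)=(E,aP)$. For $N\ge5$ the $j$-map has degree
$\mu(N)=\frac12N^2\prod_{\ell\mid N}(1-\ell^{-2})>3N^2/\pi^2$.
\end{notation}

The paper \cite{DvH} has two principal results: a table of gonalities, new for
$N\ge23$, and a classification of the levels with infinitely many places of low
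degree. We give short proofs of part of the first and all of the second.

\begin{theorem}\label{gon}
The values in the upper half of Table~1 equal $\gon_\Q(X_1(N))$.
\end{theorem}

\begin{center}
{\bf Table 1:} $\gon_\Q(X_1(N))$ for $23\le N\le40$.\\[3pt]
\begin{tabular}{|l|cccccccccc|}\hline
$N$&23&24&25&26&27&28&30&32&33&36\\
gon $=$&7&4&5&6&6&6&6&8&10&8\\ \hline
$N$&29&31&34&35&37&38&39&40&&\\
gon $\ge$ (proved here)&9&9&9&10&12&9&12&10&&\\
value in \cite{DvH}&11&12&10&12&18&12&14&12&&\\ \hline
\end{tabular}
\end{center}

\begin{theorem}[{\cite[Theorem 3]{DvH}}]\label{places}
Let $5\le d\le8$. The levels $N$ for which $X_1(N)$ has infinitely many places of
degree $d$ over $\Q$ are exactly the following.
\begin{itemize}
\item $d=5$: $N\le25$ and $N\ne23$.
\item $d=6$: $N\le30$ and $N\ne23,25,29$.
\item $d=7$: $N\le30$ and $N\ne25,29$.
\item $d=8$: $N\le28$ or $N=30,32,36$.
\end{itemize}
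\end{theorem}

\begin{remark}
This falls short of a new proof of the whole table in \cite{DvH}. We do not reach
the exact values in the lower half of Table~1, and we do not treat the upper bounds
for $40<N\le250$. Theorem~\ref{places} is proved at full strength.
\end{remark}

The proof of Theorem~\ref{places} in \cite{DvH} uses exhaustive searches on explicit
models at levels up to $57$. Faster algorithms are now available \cite{DT}, and a
search has settled $N=42$ \cite{Maiti}. Later work such as \cite{NV} quotes
Theorem~\ref{places}, and we know of no proof that avoids the searches. We replace
them mainly by one elementary fact.
\begin{itemize}
\item[(A)] For distinct maps $f,g\colon C\to\P^1$, the equation $f=g$ defines an
effective divisor of degree $\deg f+\deg g$. Its class is that of a fibre of $f$
plus a fibre of $g$.
\end{itemize}
We apply (A) at supersingular points, both for $p\nmid N$ and for $p\mid N$.
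The levels $23,25,29,31,37,43$ need additional arguments, each checkable by hand.

Like the original proof, ours takes ranks as an input. The following statement
rests on Kato's theorem and a computation of $L$-values, and we do not reprove it.
\begin{itemize}
\item[(R)] \cite[Theorem 3.1]{DEHMZ} $J_1(N)(\Q)$ is finite for $N\le56$,
$N\ne37,43,53$, and for $N=60,72$.
\end{itemize}
We use (R) for Theorem~\ref{places} and for the bound at $N=31$.
Theorem~\ref{gon} depends on no machine computation.

Counting supersingular points to bound gonality is due to Ogg \cite{Ogg}.
Proposition~\ref{ss} is a variant, for the untwisted curve, of Poonen's bound for
twisted modular curves \cite[\S3]{Poonen}. Specializing a pencil to a reducible
fibre is a standard method, see for example \cite{Baker}. From \cite{DvH} we take
three ideas: modular units for upper bounds, the choice of a fibre containing many
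rational cusps, and injectivity of $J(\Q)\to J(\F_2)$ for $N=25$.

Section~\ref{upper} gives the upper bounds and Section~\ref{lower} the lower bounds.
Section~\ref{points} proves Theorem~\ref{places}.

\section{Modular units and explicit upper bounds}\label{upper}

For $0\le n\le N/2$, let $C_n$ be the Galois orbit of cusps at which $P$ is a root
of unity times $q^{n/N}$ on the Tate curve. Put $e=\gcd(n,N)$. The residue field of
$C_n$ is $\Q(\zeta_e)$ for $0<n<N/2$, and its real subfield otherwise. The operator
$\dia a$ sends $C_n$ to $C_{\pm an}$.

Let $g_k$ be the Siegel function attached to $kP$. If $\sum m_k=0$ and
$\sum m_kk^2\equiv0 \bmod N\gcd(N,2)$, then $\prod g_k^{m_k}$ is, up to a constant,
a modular unit in $\Q(X)$. Its order at $C_n$ is
\begin{equation}\label{ord}
-\frac1{2Ne}\sum_k m_k\,r_k(N-r_k),\qquad r_k\equiv kn \bmod N,\quad 0\le r_k<N;
\end{equation}
see \cite{KL,Streng,vHS}. We mostly use the units
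\[x=\frac{g_4g_7}{g_1g_8},\qquad y=\frac{g_3g_5g_8}{g_1g_4g_9},\qquad x_a=x\circ\dia a .\]
Up to constants, $x$ and $y$ are Sutherland's coordinates \cite{Suth}. The next table
lists $\deg(C_n)$ times (\ref{ord}) for $0<n<N/2$. The remaining orders are zero, so
the degree of a unit is the sum of its positive entries.
{\small\[\begin{array}{|c|c|l|}\hline
17&x&-1,-2,0,0,2,-1,1,1\\
19&x&-1,-2,0,0,1,1,-2,2,1\\
20&x&-1,-1,0,0,0,1,-1,0,2\\
21&x&-1,-2,0,0,0,2,0,-2,2,1\\
22&x&-1,-1,-1,0,0,1,1,-1,1,1\\
  &y&-1,-1,0,0,-2,0,0,2,3,-1\\
23&x&-1,-2,-2,0,0,1,2,-1,-1,3,1\\
24&x&-1,-1,-2,0,0,0,3,0,-2,1,2\\
  &y&-1,-1,0,0,-1,0,0,0,4,1,-2\\
25&x&-1,-2,-3,0,0,0,3,1,-2,0,3,1\\
26&x&-1,-1,-3,0,0,0,2,1,-1,-1,3,1\\
  &y&-1,-1,-2,0,0,-1,0,0,2,3,1,-1\\
27&x&-1,-2,-2,0,0,0,1,3,0,-3,1,2,1\\
  &g_3/g_6&1,1,0,-2,-2,0,1,1,0,1,1,0,-2\\
  &u=g_2g_5/(g_4g_{11})&2,0,0,1,-1,0,-4,-2,0,0,4,0,0\\
28&x&-1,-1,-3,0,0,0,0,2,1,-1,-1,2,2\\
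  &y&-1,-1,-3,0,0,-1,0,0,0,2,6,0,-2\\
30&x&-1,-1,-2,-1,0,0,0,1,2,0,-3,0,4,1\\
  &u=g_4g_5g_6/(g_7g_8g_{12})&3,0,-2,-2,0,2,1,-1,0,0,0,0,-2,1\\
33&g_1/g_{10}&3,3,0,1,2,0,-1,1,0,-3,0,0,-3,-1,0,-2\\
37&x&-1,-2,-3,-4,-2,0,0,0,0,3,4,1,-2,-4,1,5,3,1\\ \hline
\end{array}\]}

For $N=25$ the genus is $12$, and $\dia6$ has order $5$ and fixes the eight cusps in
$C_5\cup C_{10}$. By Riemann--Hurwitz it has no other fixed points, and the quotient
has genus $0$. This gives a function $t$ of degree $5$ whose zeros and poles are the
two $\dia6$-orbits of rational cusps.

\begin{prop}\label{exist}
The values in Theorem~\ref{gon} are upper bounds. For every pair $(N,d)$ listed in
Theorem~\ref{places}, $\Q(X)$ contains a function of degree $d$.
\end{prop}
\begin{proof}
If $d$ is at least twice the genus, some function has polar divisor $dC_1$. This
covers $N\le16$, $N=18$, and $N=20$ with $d\ge6$. The curves $X_1(32)$ and $X_1(36)$
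have degree $4$ over the genus $2$ curves $X_1(16)$ and $X_1(18)$, so they have
functions of degree $8$. For $N=33$, the unit $g_1/g_{10}$ has degree $10$.
The other cases follow from the divisors above:
{\footnotesize\setlength{\arraycolsep}{2.5pt}
\[\begin{array}{|c|cccccccccccc|}\hline
d&17&19&20&21&22&23&24&25&26&27&28&30\\ \hline
5&x/x_3&x&x/x_3&x&y&&y&t&&&&\\
6&xx_3&x/x_3&&x/x_4&x/y&&x&&y&g_3/g_6&x/x_{13}&xx_7\\
7&x/x_7&xx_2&&x/x_2&xy&x&xy&&x&u&x&u\\
8&x^2&x/x_2&&xx_4&x^2&xx_2&(x/x_5)^2&x&x/y&x&y&x\\ \hline
\end{array}\]}
In particular $x/x_5$ has degree $4$ for $N=24$.
\end{proof}

\section{Lower bounds for the gonality}\label{lower}

This section completes the proof of Theorem~\ref{gon} by showing:

\begin{prop}\label{low}
The bounds claimed in Table~1 hold, and $\gon_\Q(X_1(42))\ge9$.
\end{prop}

\subsection{Supersingular points, and the cases $N=24,25,27,32$}

\begin{lemma}\label{red}
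Let $\mathcal X/\Z_{(p)}$ be a regular proper model of $X$ with special fibre
$\sum m_iZ_i$, the $Z_i$ smooth and geometrically irreducible, and suppose $m_k=1$.
Let $f\in\Q(X)$ have degree $d>0$. After a M\"obius transformation of $f$ over $\Q$,
its restriction to $Z_k$ is non-constant. If $f_i=f|_{Z_i}$ has degree $d_i\ge0$, and
$f$ is undefined at $\nu_i$ geometric points of $Z_i$, then $d\ge\sum m_i(d_i+\nu_i)$.
\end{lemma}
\begin{proof}
The elements of $\Q+\Q f$ without a pole along $Z_k$ form a lattice $\Lambda$. Since
$p$ is a uniformizer along $Z_k$, the plane $\Lambda/p\Lambda$ embeds in $\F_p(Z_k)$.
Replace $f$ by the ratio of a basis. Now write $f$ as a ratio of two sections of a line
bundle $\mathcal L$ with finitely many common zeros. Then
$d=\sum m_i\deg\mathcal L|_{Z_i}$ and $\deg\mathcal L|_{Z_i}\ge d_i+\nu_i$.
\end{proof}

For $p\nmid N$ this gives the familiar inequality $\gon_{\F_p}(X)\le\gon_\Q(X)$.
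Let $N\ge5$ and $p\nmid N$. The Hodge bundle $\omega$ has degree $\mu(N)/12$, and the
Hasse invariant has weight $p-1$ and simple zeros. So the supersingular points of
$X_{\F_p}$ form a $G$-stable reduced divisor $S$ of degree
\[s=(p-1)\mu(N)/12.\]
For supersingular $E$, the kernel of $\Fr^2$ is $E[p]$. Hence
\begin{equation}\label{frob}
\Fr^2=\dia p\quad\text{on }S.
\end{equation}

\begin{prop}\label{ss}
Let $f\in\F_p(X)$ have degree $d>0$ and be ramified at $r$ points of $S$. Then
$(p^2+1)d\ge s+r$. If $(p^2+1)d=s$, then a fibre $D$ of $f$ satisfies
$p^2D+\dia p^*D\sim S$.
\end{prop}
\begin{proof}
The maps $f^{p^2}$ and $f\circ\dia p$ have different degrees, and they agree on $S$ by
(\ref{frob}). The first is ramified everywhere, so they agree to order at least $2$ at
$r$ of these points. Apply (A).
\end{proof}

Taking $p=2$ or $3$, then $p=5$, then $p=7$, we get
\begin{equation}\label{sixty}
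\gon_\Q(X)\ge\frac{\mu(N)}{60}\ \text{ if }6\nmid N,\qquad
\frac{\mu(N)}{78}\ \text{ if }5\nmid N,\qquad
\frac{\mu(N)}{100}\ \text{ if }7\nmid N.
\end{equation}
This proves Proposition~\ref{low} for $N=25,27,35,37,38,39,40$.

For $N=24$ and $32$, it leaves only the degrees $3$ and $7$ respectively. The involution
$\dia{1+N/2}$ fixes every cusp with $e$ and $N/e$ both even. There are $8$,
respectively $16$, such cusps. By (A), a function of degree $3$, respectively $7$, is
invariant under this involution. That is impossible for a function of odd degree.

\begin{remark}\label{stab}
For prime $N$, the group $G$ is cyclic and acts freely on the cusps. The stabilizer of
$(E,P)$ is a cyclic subquotient of ${\rm Aut}(E)/\pm1$, so it has order at most $3$.
In characteristic $2$ it is trivial unless $E$ is supersingular.
\end{remark}

\subsection{The cases $N=26,30,33,34,42$}

We recall the model of $X$ at a prime dividing the level
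\cite[Chapters 5, 10, 12, 13, especially 13.5.4]{KM}. Let $N=p^kM$ with $p\nmid M$ and
$M\ge5$. Put $Y=X_1(M)_{\F_p}$, and let $S$ and $s$ now refer to $Y$. Then $X$ has a
regular proper model over $\Z_{(p)}$ with special fibre
$\sum_{i=0}^k\phi(p^{k-i})Z_i$, where:
\begin{itemize}
\item $Z_i$ is a smooth Igusa curve, with a Galois cover $\pi_i\colon Z_i\to Y$ of degree
$\phi(p^i)$ that is totally ramified over $S$;
\item the forgetful map to $X_1(M)$ restricts to $\Fr^i\circ\pi_i$ on $Z_i$;
\item exactly one point lies over each point of $S$, and all the $Z_i$ pass through it.
\end{itemize}
We normalize $f$ as in Lemma~\ref{red} and keep its notation.

Let $k=1$, and suppose $f$ has degree $d$ in the range below.
\[\begin{array}{|l|ccccc|}\hline
N&26&30&33&34&42\\ \hline
p&2&2&3&2&2\\
s&7&8&10&12&16\\
\gon_{\F_p}(Y)\ge&2&2&2&4&4\\
d\le&5&5&9&8&8\\ \hline
\end{array}\]
The first three gonality bounds hold because the genus is positive, and the last
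follows from Proposition~\ref{ss}. The fourth follows from the Castelnuovo--Severi
inequality, since $X_1(17)$ has genus $5$ and its quotient by $\dia4$ has genus $1$.

Suppose $f$ is undefined at $\nu$ supersingular points, so that
$d\ge(p-1)d_0+d_1+p\nu$. If $f_0$ were constant, $f_1$ would take one value at $s-\nu$
points, giving $d\ge s$. So $f_0$ is non-constant. For $N=33$ we have $d_1\ge4$: either
$f_1$ factors through $\pi_1$, or it agrees with its conjugate at ten points and
$d_1\ge5$ by (A). In all five cases it follows that $\nu=0$. Thus
\begin{equation}\label{glue}
f_1=(f_0\circ\pi_1)^p\quad\text{at all supersingular points of }Z_1.
\end{equation}

We claim that $f_1=g\circ\pi_1$ for some $g$. This is trivial for $p=2$. If it fails
for $N=33$, then $d_0=2$ and $d_1=5$. Write $f_0^3=t_1/t_0$, with $t_0,t_1$ sections
of a degree $6$ bundle without common zeros. Taking norms, $f_1$ is a root of
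$aT^2+2bT+c$, with $a,b,c$ sections of a degree $5$ bundle on $Y$. By (\ref{glue}) this
quadratic has the double root $t_1/t_0$ on $S$, so $at_1+bt_0$ and $bt_1+ct_0$ vanish on
$S$. They are sections of a degree $11$ bundle on a genus $1$ curve with ten common
zeros, so they are dependent:
\[(\lambda a+\lambda'b)t_1+(\lambda b+\lambda'c)t_0=0,\qquad(\lambda,\lambda')\ne(0,0).\]
Since $5<6$, both brackets vanish. Then $(a:b:c)$ is constant, and so is $f_1$. This
contradiction proves the claim.

Put $d'=\deg g$, so that $d\ge(p-1)(d_0+d')$. By (\ref{glue}) and (\ref{frob}),
\begin{equation}\label{two}
g=f_0^p\quad\text{and}\quad g^p=f_0\circ\dia p\qquad\text{on }S.
\end{equation}
In our range neither of $d_0,d'$ is $p$ times the other, so neither equation holds
identically. By (A), $d'+pd_0\ge s$ and $pd'+d_0\ge s$. Hence $(p+1)(d_0+d')\ge2s$,
which excludes $N=30,33,42$.

For $N=26$ it forces $\{d_0,d'\}=\{2,3\}$. The function of degree $2$ is invariant under
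the hyperelliptic involution $\dia5$ of $Y$. By (\ref{two}), the function of degree $3$
agrees with its $\dia5$-translate at seven points. By (A) it is invariant too, which is
impossible.

For $N=34$ we have $d_0=d'=4$, and both inequalities are equalities. So fibres $D$ of
$f_0$ and $D'$ of $g$ satisfy $D'+2D\sim S\sim2D'+\dia2^*D$, whence
$(4-\dia2^*)D\sim S$. As $\dia2^4=1$, the class of $\tau^*D-D$ is killed by $255$ for
every diamond operator $\tau$ of $Y$.

By Hasse's bound, $Y(\F_2)$ consists of the eight rational cusps. Some fibre of $f_0$
contains three of them, so we may take $D$ supported on them. The translates of
${\rm div}(x)$ span a subgroup of index $4\cdot4\cdot292/8=584$ in the degree $0$
divisors on these cusps. (The three factors are the absolute norms of ${\rm div}(x)$
evaluated at characters of order $2,4,8$.) Since $\gcd(255,584)=1$, we get
$\tau^*D\sim D$.

Now $h^0(D)=2$, because $\gon_{\F_2}(Y)=4$ and $Y$ has a rational point. So the cyclic
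diamond group of order $8$ acts on $f_0$ through ${\rm PGL}_2(\F_2)\cong S_3$. Then $f_0$
is the quotient map by the subgroup of order $4$. But that quotient covers $X_0(17)$,
which has genus $1$, a contradiction.

\subsection{The cases $N=28,36$}

Here $p^k=4$, $Y\cong\P^1$, and $s=2,3$ respectively. Suppose $d\le2s+1$. The special
fibre is $2Z_0+Z_1+Z_2$, and $Z_2$ has genus $2s-1$ \cite[12.9.4]{KM}. By Hasse's bound
$S$ has no rational point, so it is a single place. If $f$ were undefined there,
Lemma~\ref{red} would give $d\ge4s$. So $f$ is defined there. We use two observations.
\begin{enumerate}
\item At a supersingular point, a uniformizer of $Y$ has order $1$ on $Z_0$, order $2$ on
$Z_1$ and order $8$ on $Z_2$. So $Z_1$ and $Z_2$ are tangent. Consequently a function
vanishing on $Z_0\cup Z_1$ has order at least $3$ on $Z_2$ at that point.
\item By Castelnuovo--Severi, either $d_2\ge2s$, or $f_2$ factors through $\pi_2$ and is
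ramified at all supersingular points. In both cases, $d_2\ge2s$ if $f$ has the same
value at all these points.
\end{enumerate}
Suppose $f_0$ is constant, say $0$. Then $d_2\ge2s$, so $d_1\le1$. As $f_1$ has $s$ zeros,
it is zero. Observation~1 gives $d_2\ge3s>d$, a contradiction.

So $d_0\ge1$ and $d_2<2s$. By Observation~2, $f_2$ factors through $\pi_2$ and $f_1$ is
non-constant. By tangency, $f_1$ is ramified at the supersingular points. Hence
$d\ge2d_0+d_1+d_2\ge6$, which settles $N=28$.

For $N=36$ we are left with $d_0=1$, $d_1\le3$, $d_2=2$. Lift $f_0$ to a coordinate on
$X_1(9)_{\Z_{(2)}}\cong\P^1$, and let $h$ be its pullback to our model. It is finite at the
supersingular points. The maps $f_1$ and $h|_{Z_1}=f_0^2$ agree to order $2$ at three
points, so they are equal by (A). Thus $f-h$ vanishes on $Z_0\cup Z_1$. By Observation~1,
$f_2$ has ramification index at least $3$ at the supersingular points. This contradicts
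$d_2=2$.

\subsection{The case $N=23$}

We work over $\F_2$. The rational cusps are $c_i=({\rm Tate}(w^{23}),w^{2^i})$ for
$i\in\Z/11\Z$, with uniformizer $w$. By Hasse's bound there are no other places of degree
at most $2$. A function of degree at most $6$ has a rational fibre $D$ containing four
distinct $c_i$. Therefore $D=\sum e_ic_i$, and its multiple points, if any, are one or
two double points or one triple point.

The weight one form $\eta(\tau)\eta(23\tau)$ vanishes simply at the cusps and nowhere else.
So $\Omega^1\cong\omega^2(-\text{cusps})\cong\omega$ over $\Q$, and hence over $\F_2$.
Since $h^0(D)\ge2$, Riemann--Roch gives a non-trivial relation
\[\sum_i\sum_{k<e_i}b_{i,k}\cdot(\text{coefficient of $w^k$ at $c_i$})=0,
\qquad b_{i,k}\in\F_2,\]
valid for all weight one forms. Put $B_k=\sum_ib_{i,k}z^i\in\F_2[z]/(z^{11}-1)$.

The weight one Eisenstein series $E_j$ attached to the point $2^{-j}P$ has expansion
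\[\frac12-\frac r{23}+\sum_{n\equiv r}\frac{w^n}{1-w^n}-\sum_{n\equiv-r}\frac{w^n}{1-w^n}\]
at $c_i$. Here $r$ is the least positive residue of $2^{i-j}$, the sums run over $n>0$,
and congruences are modulo $23$. By the $q$-expansion principle, $2E_0$ and $E_j-E_0$ can be
reduced modulo $2$. The form $2E_0$ shows that $B_0$ has an even number of terms. The
residue $r$ is odd exactly when $i-j\in\{0,5,7,8\}$, so the forms $E_j-E_0$ give
\[(1+z^3+z^4+z^6)B_0\equiv W:=B_1+(1+z^{-1})B_2\pmod{1+z+\dots+z^{10}}.\]
The inverse of the first factor is $z^4+z^6+z^{10}$. Together with the parity condition,
this determines $B_0$ from $W$.

By the shape of $D$, the polynomial $W$ has at most two terms, and $W=0$ would force all
$b_{i,k}=0$. Up to a shift of indices, the possibilities are:
\[\begin{array}{|l|l||l|l|}\hline
W&\text{exponents in }B_0&W&\text{exponents in }B_0\\ \hline
1&0,1,2,3,5,7,8,9&1+z^2&1,4,8,10\\
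1+z&0,4,5,6,7,10&1+z^4&3,4,6,8\\
1+z^3&2,4,6,7,9,10&1+z^5&0,6,9,10\\ \hline
\end{array}\]
On the left, $D$ has at least six points, one of them multiple. On the right, with
$W=1+z^k$, it contains $2c_0+2c_k$ and at least three other points. In every case
$\deg D\ge7$, a contradiction.

\subsection{The case $N=29$}

The involution $\iota=\dia{12}$ has $14$ fixed points. The quotient $X'=X/\iota$ has genus
$8$ and is an \'etale cyclic cover of degree $7$ of the genus $2$ curve $X_0(29)$. Since
$\dia2$ generates $G$, Remark~\ref{stab} and (\ref{frob}) give:
\begin{quote}
$(*)$ Modulo $2$, every fixed point of $\iota$ is supersingular, and its $\Fr^2$-orbit
consists of seven fixed points.
\end{quote}
Let $f\in\Q(X)$ have degree $0<d\le8$. If $f\circ\iota=f$, then Proposition~\ref{ss} gives
$5d\ge35+7$, which is false. So $f\circ\iota\ne f$.

Write the direct image of $\mathcal O_X$ on $X'$ as $\mathcal O\oplus\mathcal M^{-1}$, with
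$\deg\mathcal M=7$. By Clifford's theorem, $H^0(\mathcal M)$ is a representation of
$\Z/7\Z$ over $\Q$ of dimension at most $4$. It is therefore trivial, and its sections descend
to a bundle of degree $1$ on $X_0(29)$. So $h^0(\mathcal M)\le1$.

Write $f=u/v$ with $u,v$ sections of a bundle of degree $d$. Let $\mathcal N$ be the norm of
this bundle to $X'$, and let primes denote pullback by $\iota$. The anti-invariant section
$uv'-vu'$ gives a non-zero section of $\mathcal N\otimes\mathcal M^{-1}$. Hence $d\ge7$ and
$h^0(\mathcal N)\le1+(d-7)$. The sections $uu'$, $uv'+vu'$, $vv'$ of $\mathcal N$ have no
common zero. So $d=8$, and they satisfy a linear relation. This relation says that
$f\circ\iota=\gamma\circ f$ for an involution $\gamma\in{\rm PGL}_2(\Q)$.

The $14$ fixed points lie in the two fibres over the fixed points of $\gamma$. In a coordinate
where $\gamma$ is negation, $f$ is anti-invariant, so it has odd order at each fixed point. Each
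of the two fibres thus contains an even number of them, and the numbers must be $8$ and $6$.
The set of six is then Galois stable, and its reduction modulo $2$ contradicts $(*)$.

\subsection{The case $N=31$}

By (\ref{sixty}) we need only exclude a function $f$ of degree $8$. Let $D$ be a fibre, let
$\rho=\dia3^5=\dia5$, of order $3$, and let $\xi=[\rho^*D-D]\in J(\Q)$. Equality holds in
Proposition~\ref{ss} for both $p=2$ and $p=3$, so $(p^2+\dia p^*)\xi$ reduces to zero modulo
$p$. By (R), $\xi$ is torsion. On torsion, reduction modulo $3$ is injective, and the kernel of
reduction modulo $2$ is killed by $2$. Therefore
\[\dia3^*\xi=-9\xi,\qquad 2(4+\dia2^*)\xi=0.\]
As $\dia2^5=1$, the class $\xi$ is killed by $2(4^5+1)=2\cdot5^2\cdot41$. It is also killed by
$1+\rho^*+\rho^{*2}$, hence by $1-9^5+9^{10}$. This number is odd, is $3$ modulo $5$, and is
$-9$ modulo $41$. So $\xi=0$.

Now reduce modulo $2$. There $f$ still has the minimal degree $8$, so $h^0(D)=2$ and
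$f\circ\rho=\gamma\circ f$ with $\gamma\in{\rm PGL}_2(\F_2)$. Since $3\nmid8$, the element
$\gamma$ has order $3$, and it fixes some $\lambda\in\F_4-\F_2$. The fibre over $\lambda$ is
stable under $\rho$ and $\Fr^2$. By Remark~\ref{stab} and (\ref{frob}), the fixed points of
$\rho$ come in $\Fr^2$-orbits of size $5$. The only partition of $8$ into fives and threes is
$5+3$, so the fibre contains exactly one free $\rho$-orbit.

A point $Q$ of that orbit satisfies $\Fr^2Q=\dia aQ$ with $a\in\{1,5,25\}$, so it is defined
over $\F_{64}$. It is not a rational cusp, since $\lambda\notin\F_2$, and the other cusps have
degree $5$. So $Q=(E,P)$, and $E$ has an endomorphism of degree $4$ sending $P$ to $aP$. Its
trace is congruent to $a+4/a$, that is, to $5$, $12$ or $14$ modulo $31$. But the trace has
absolute value at most $4$. This completes the proof of Proposition~\ref{low}. \qed

\section{Places of degree $5$ to $8$ on $X_1(N)$}\label{points}

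Two points remain before we can deduce Theorem~\ref{places}. For $N=25$ we must exclude two
degrees above the gonality. For $N=37$ and $43$, statement (R) is not available.

\subsection{The case $N=25$}

\begin{prop}\label{p25}
$\Q(X_1(25))$ contains no function of degree $6$ or $7$.
\end{prop}

We first describe the cyclic cover $t\colon X\to\P^1$ modulo $2$. It splits over $0$ and
$\infty$, and it ramifies at the two quartic places $C_5$ and $C_{10}$. The operator $\dia2$
swaps these places and sends $t$ to $1/t$. So the branch places are distinct and reciprocal,
and must be $t^4+t+1$ and $t^4+t^3+1$.

Over $\F_{16}$, choose a Kummer generator $v$ with $v^5=\prod_\alpha(1+\alpha t)^{a(\alpha)}$.
Here $\alpha$ runs over the eight roots of these quartics, and $1\le a(\alpha)\le4$. Since
$\dia6$ is defined over $\F_2$, we have $a(\alpha)\equiv2a(\alpha^2)\bmod5$. Since it commutes
with $\dia2$, we have $a(\alpha^{-1})=a(\alpha)$. Fix $\alpha$ with $a(\alpha)=1$ and
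$\alpha^4=\alpha+1$, and put $\beta=\alpha+\alpha^{-1}$. Then $\beta^4=\beta^3+1$ and
\[v^5=Q_1Q_2^3Q_4^4Q_8^2,\qquad Q_i=1+\beta^it+t^2.\]
Up to fifth roots of unity, $v$ has expansion $V(t)$ at the cusps over $0$ and $t^4V(1/t)$ at
the cusps over $\infty$. As $V\equiv V^5\bmod t^4$, we read off
\[V=1+v_1t+v_2t^2+\cdots,\qquad v_1=\beta^2+\beta,\quad v_2=\beta+1.\]
The fifth roots of unity are
$\mu_5=\{1,\ \beta^3,\ \beta^3+\beta^2+\beta+1,\ \beta^2+1,\ \beta+1\}$. Thus
\begin{equation}\label{v1}
v_1,\ v_1+1\notin\mu_5\cup\{0\}.
\end{equation}

\begin{lemma}\label{mod2}
Every $f\in\F_2(X_1(25))$ of degree at most $7$ lies in $\F_2(t)$.
\end{lemma}
\begin{proof}
Suppose not. By Hasse's bound, the only places of degree at most $3$ are the ten rational cusps.
We may assume that $f$ has poles at four of them, and then all its poles are rational cusps. Let
$m,m'\ge0$ be the largest pole orders over $0$ and $\infty$. After applying $\dia2$ we may assume
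$m\ge m'$. As there are at least four poles, $m\le4$ and $m+m'\le5$.

Let $v\circ\dia6=\zeta v$, and put $F=\sum_{j=0}^4\zeta^{-j}f\circ\dia6^j$. Then $F\ne0$, since
otherwise its conjugates would vanish too and $f$ would be invariant. Each coefficient of $F$ at a
rational cusp is a sum of distinct elements of $\mu_5$, one for each cusp in that fibre where the
corresponding coefficient of $f$ is non-zero. Moreover $F/v$ is a Laurent polynomial in $t$ with
exponents in $[-m,m'-4]$. So $m+m'$ is $4$ or $5$.

Let $m+m'=4$, so that $F=\lambda t^{-m}v$. If $\lambda\notin\mu_5$, each positive maximal order is
attained at least twice, and $\deg f\ge2m+2m'=8$. If $\lambda\in\mu_5$, the order $m$ is attained
once or four times. If it is attained once, (\ref{v1}) gives two more poles of order $m-1$. Either
way the poles over $0$ contribute at least $3m-2$. Likewise those over $\infty$ contribute at least
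$3m'-2$, trivially so if $m'\le1$. Again $\deg f\ge8$.

Let $m+m'=5$. Then $f$ has exactly four poles, of orders $m,m',1,1$, with $m\ge3$. Expand at the
pole of order $m$:
\[F=t^{-m}(1+\lambda t)V(t).\]
This is the only multiple pole over $0$, so the coefficients of $t^{-k}$ with $k\ge2$ lie in $\F_2$.
Hence $\lambda\in\{v_1,v_1+1\}$. By (\ref{v1}), the order $m'$ is attained at least twice over
$\infty$. So $m'=1$ and $m=4$, and the coefficient $v_2+\lambda v_1$ of $t^{-2}$ lies in $\F_2$.
But it equals $\beta^3+\beta^2+\beta$ or $\beta^3$.
\end{proof}

\begin{lemma}\label{inj}
For $N=25$, the map $J(\Q)\to J(\F_2)$ is injective.
\end{lemma}
\begin{proof}
By (R), a non-trivial kernel would contain a point of order $2$. Its closure would give
$\mu_2\subset J_{\F_2}$, and by duality $\#J(\F_2)$ would be even.

By class field theory, the cover $t$ corresponds to the character
$\chi(g)=(g(\alpha)g(\alpha^{-1}))^3$ of $\F_2[t]$. Indeed, up to powers, this is the only character
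of order $5$ with the given conductor and $\chi(t)=1$. Identify $\F_{16}$ with $\Z[\zeta_5]/2$.
Then $\#J(\F_2)$ is the norm of $L(\chi,1)$, where $L(\chi,T)$ has degree $6$. By the functional
equation, its coefficients of $T^4,T^5,T^6$ are divisible by $2$.

Put $z=\alpha^6$. The character takes the value $1$ at $0$ and $\infty$, the value $z$ at $t+1$ and
at both cubic places, and the value $z^4$ at $t^2+t+1$. The Euler product gives
\[L(\chi,T)\equiv1+zT+(1+z^2+z^4)T^2+(1+z+z^3)T^3\pmod2.\]
So $L(\chi,1)\equiv z\ne0$, and $\#J(\F_2)$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p25}]
Let $D$ be a fibre of such a function, and $T$ a fibre of $t$. By Lemma~\ref{mod2}, the complete
linear system of the reduction of $D$ is the pencil of $t$ plus a fixed divisor of degree $1$ or $2$.
In particular $h^0(D)=2$ over $\Q$, by semicontinuity. The fixed divisor consists of rational cusps,
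so it lifts to an effective divisor $B$ over $\Q$. By Lemma~\ref{inj}, $D\sim T+B$. Then $B$ is a fixed
part of $|D|$, a contradiction.
\end{proof}

\subsection{The cases $N=37,43$}

Let $\delta(C)$ be the least $d$ for which $C/\Q$ has infinitely many places of degree $d$. We use two
general results.
\begin{itemize}
\item[(F)] (Frey \cite{Frey}) If $C(\Q)\ne\emptyset$, then $\gon_\Q(C)\le2\delta(C)$.
\item[(KV)] (Kadets--Vogt \cite[Theorem 1.3]{KV}) Put $\delta=\delta(C)$, $m=\lceil\delta/2\rceil-1$
and $\varepsilon=3\delta-1-6m$. Either there is a cover $C\to C'$ of degree $k\ge2$ with
$\delta=k\,\delta(C')$, or
\[g(C)\le\max\{\delta(\delta-1)/2+1,\ 3m(m-1)+m\varepsilon\}.\]
\end{itemize}
This genus bound is $1,2,4,7$ for $\delta=1,2,3,4$, and it is at most $33$ for $\delta\le8$.

\begin{prop}\label{p37}
$\delta(X_1(N))>8$ for $N=37$ and $N=43$.
\end{prop}
\begin{proof}
The genera are $40$ and $57$, and by (\ref{sixty}) the gonalities are at least $12$ and $16$. Suppose
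$\delta(X)\le8$. Repeated use of (KV) gives a cover $\varphi\colon X\to Y$ of degree $k\ge2$, where
$k\,\delta(Y)\le8$ and $Y$ satisfies the genus bound. Since $Y$ has a rational point,
$\gon_\Q(Y)\le\max(2,g(Y))$. If $\delta(Y)=2$ or $g(Y)=0$, then $\gon_\Q(X)\le8$, which is false. Two
cases remain.

Suppose $k=2$ and $g(Y)\le7$. Then $\gon_\Q(X)\le14$, so $N=37$. The covering involution has at least
$78-24=54$ fixed points. By (A) it preserves $x$, which has degree $18$. It therefore fixes $C_{16}$,
the unique zero of $x$ of order $5$. But an invariant function has even order at a fixed point.

Suppose $Y$ is an elliptic curve and $k\le8$. As $N$ is prime, $J$ has no repeated isogeny factor over
$\Q$. So $G$ preserves the image of $Y$ in $J$ and acts on it by $\pm1$. Hence for $\tau\in G^2$ we have
$\varphi\circ\tau=\varphi+a_\tau$, where $\tau\mapsto a_\tau$ is a homomorphism $G^2\to Y(\Q)$. The group
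$G^2$ has order $9$ or $21$. Its image has odd order and so injects into $Y(\F_2)$, which has at most $5$
elements.

For $N=43$ the kernel thus has order divisible by $7$. This gives $k=7$ and $\gon_\Q(X)\le14$, which is
false. For $N=37$ the kernel contains an element $\rho$ of order $3$, so $k\le6$, and $X$ has a
$\rho$-invariant function of degree at most $12$. Since $37\equiv1\bmod3$, the operator $\rho$ has fixed
points. By Remark~\ref{stab} it fixes at least $18/3=6$ supersingular points modulo $2$.
Proposition~\ref{ss} then gives $5\cdot12\ge57+6$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{places}}

By Hilbert irreducibility, a function of degree $d$ gives infinitely many places of degree $d$. So
Proposition~\ref{exist} handles all listed pairs. Conversely, if $J(\Q)$ is finite and there are
infinitely many places of degree $d$, then two of them are linearly equivalent. This gives a function of
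degree exactly $d$.

Let $\Sigma=\{1,\ldots,28,30,32,36\}$. For $N\in\Sigma$, the unlisted pairs are therefore excluded by (R),
Theorem~\ref{gon} and Proposition~\ref{p25}. It remains to show that $\delta(X)>8$ for $N\notin\Sigma$.
Since $X_1(N)$ covers $X_1(M)$ for $M\mid N$, we may assume that every proper divisor of $N$ lies in
$\Sigma$.

If $6\mid N$, then $N/2\in\Sigma$ forces $N\in\{42,48,54,60,72\}$. The gonality exceeds $8$, by
Proposition~\ref{low} for $N=42$ and by (\ref{sixty}) for the others, where $\mu(N)=768,972,1152,1728$.
Now apply (R).

Let $6\nmid N$. If $N=53$ or $N\ge57$, then $\mu(N)>960$. The gonality exceeds $16$ by (\ref{sixty}), and
(F) applies. Proposition~\ref{p37} covers $N=37,43$. For the remaining $N$, the group $J(\Q)$ is finite by
(R), so it suffices that the gonality exceeds $8$. This holds by Proposition~\ref{low} for
$N=29,31,33,34$. For all the others it follows from (\ref{sixty}), since $\mu(N)>480$. \qed

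\end{document}
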